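\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\euc}{\mathrm{euc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Scalar curvature of blow-ups by a local correction]{Scalar curvature of K\"ahler blow-ups along submanifolds by a local correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\omega)$ be a K\"ahler manifold, and let $\sigma: Bl_XM\to M$ be its blow-up along a compact complex submanifold $X$ of codimension at least $2$. For compact $M$, Miao--Yang and Sha--Wang, extending work of Brown, constructed K\"ahler metrics on $Bl_XM$ whose scalar curvatures are uniformly close to $\sigma^*S(\omega)$. We give a short proof of this theorem which treats all codimensions at once and uses no weighted spaces and no fixed point argument. A suitably chosen background metric already has bounded scalar curvature, and one compactly supported correction, found by the Hahn--Banach theorem, makes the error small. The resulting metrics agree with $\omega$ outside any given neighborhood of $X$.
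\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}

It is natural to ask how much the scalar curvature $S(\omega)$ of a K\"ahler metric has to change when the manifold is blown up. If the exceptional divisor is small, the change can be made uniformly small. The purpose of this paper is to give a short proof of this fact, in the following form.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a K\"ahler manifold of complex dimension $m$, and let $X\subset M$ be a compact complex submanifold of codimension $k$, where $2\le k\le m$. Write $\sigma:Bl_XM\to M$ for the blow-up, $E$ for its exceptional divisor, and $[E]=c_1(\mathcal O(E))$. Fix $\widetilde\epsilon>0$ and a neighborhood $U$ of $X$. Then there is $\epsilon_0>0$ such that, for every $\epsilon\in(0,\epsilon_0]$, the class $\sigma^*[\omega]-\epsilon^2[E]$ contains a K\"ahler metric $\widetilde\omega$ with
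\[
\|S(\widetilde\omega)-\sigma^*S(\omega)\|_{C^0(Bl_XM)}\le\widetilde\epsilon
\qquad\text{and}\qquad
\widetilde\omega=\sigma^*\omega\ \text{ outside }\sigma^{-1}(U).
\]
\end{theorem}

For compact $M$, $U=M$ and $k\le m-1$, this is the main theorem of Miao--Yang \cite{MY}. It was obtained independently by Sha--Wang \cite{SW}, and the case $k=m$ is due to Brown \cite{Brown}. These three proofs glue the Burns--Simanca metric into $M$ and then solve a nonlinear fourth-order equation on $Bl_XM$, in weighted H\"older spaces depending on $\epsilon$. Each of them needs a separate argument when $k=2$.

We solve no equation on $Bl_XM$. Our metric is a background metric $\omega_\epsilon$ plus $\ddb$ of finitely many terms $\epsilon^4\chi\,u(z/\epsilon)$. Here $z$ is a set of local defining functions for $X$, $\chi$ is a cut-off function, and $u\in C_c^\infty(Bl_0\C^k)$ does not depend on $\epsilon$. The argument differs from those of \cite{Brown,MY,SW} in three respects.

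\begin{enumerate}[label=(\Roman*)]
\item The estimates used there allow $S(\omega_\epsilon)$ to be of size $\epsilon^{-1}$ near $E$ when $\dim X>0$. We show that the term of this order vanishes. It comes from the second fundamental form of $X$, which affects only the mixed normal--tangential components of the metric. The remaining error is bounded, and on the scale $\epsilon$ it converges to a function on $Bl_0\C^k$ which tends to zero at infinity; see Proposition \ref{profile}.

\item Such an error only has to be cancelled approximately. It is therefore enough to know that the linearized operator of the Burns--Simanca metric maps $C_c^\infty$ onto a \emph{dense} subspace of the continuous functions vanishing at infinity. This follows by duality from an integration by parts; see Proposition \ref{dense}. The correction changes the metric by $O(\epsilon^2)$, so the nonlinear terms are negligible.

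\item We cut off the Burns--Simanca potential at a fixed distance from $X$. There is then no gluing radius to choose, and the logarithmic growth of the potential for $k=2$ causes no difficulty.
\end{enumerate}

\subsection{Relations to earlier work}

Hitchin \cite{Hitchin} showed that positive scalar curvature survives the blow-up of a point when $m\ge3$. The gluing method behind \cite{Brown,MY,SW} was developed for constant scalar curvature and extremal metrics; see Arezzo--Pacard \cite{AP} and Sz\'ekelyhidi \cite{SzeBook,Sze2} for points, and Seyyedali--Sz\'ekelyhidi \cite{SS} for submanifolds of codimension at least $3$.

We borrow several ideas from this literature. Our background metric is a variant of the one in \cite{SS}, and a gain of one order similar to (I) is mentioned there for a Green's function \cite[Section 4.1]{SS}. Approximate solutions are improved by solving a linear problem on $Bl_0\C^k$ in \cite{Sze2}. The vanishing argument inside Proposition \ref{dense} is the standard one for decaying elements of the kernel; see \cite{KS,AP} and \cite[Proposition 8.9]{SzeBook}. Describing a glued family by smoothness in rescaled variables is the point of view of Melrose--Singer \cite{MS}. Beyond textbook facts, no result of these works is assumed.

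The paper is organized as follows. Section \ref{sec2} defines $\omega_\epsilon$ and describes its scalar curvature. Section \ref{sec3} contains the density result, and Section \ref{sec4} proves Theorem \ref{main}. Section \ref{sec5} has some remarks. Two elementary lemmas are proved in Appendices \ref{appA} and \ref{appB}.

\section{A background metric and its scalar curvature}\label{sec2}

\subsection{Notations}

Let $Y=Bl_0\C^k$, with projection $\pi:Y\to\C^k$ and exceptional divisor $E_0$. We identify $Y\setminus E_0$ with $\C^k\setminus\{0\}$ and write $|Z|=|\pi(Z)|$. The action of $GL(k,\C)$ lifts holomorphically to $Y$, so that $AZ$ and $rZ$ make sense for $Z\in Y$, $A\in GL(k,\C)$ and $r>0$.

A holomorphic chart $(z,w)\in\C^k\times\C^{m-k}$ of $M$ is \emph{adapted} if $X=\{z=0\}$ in it. Over such a chart, points of $Bl_XM$ are pairs $(z,w)$ with $z\in Y$. Near a point of $X$, two adapted charts satisfy $z'=A(z,w)z$ for a holomorphic function $A$ with values in $GL(k,\C)$. Functions on $M$ are also regarded as functions on $Bl_XM$. The symbol $O_4$ stands for a smooth function vanishing to order at least $4$ at the center of a chart.

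For a K\"ahler metric $\Omega$ we put $\Delta_\Omega=\tr_\Omega\ddb$ and $S(\Omega)=\tr_\Omega\Ric(\Omega)$. If $\alpha$ is a closed real $(1,1)$-form and $\Omega+\alpha>0$, then
\[
S(\Omega+\alpha)=\tr_{\Omega+\alpha}\Big(\Ric(\Omega)-\ddb\log\frac{(\Omega+\alpha)^m}{\Omega^m}\Big).
\]
Expanding the inverse matrix and the logarithm of the determinant gives the following. Wherever $|\alpha|$ is smaller than a dimensional constant,
\begin{equation}\label{expand}
\begin{split}
&S(\Omega+\alpha)=S(\Omega)-\Delta_\Omega\tr_\Omega\alpha-\langle\Ric(\Omega),\alpha\rangle+N,\\
&|N|\le C_m\big(|\Ric(\Omega)|\,|\alpha|^2+|\alpha|\,|\nabla^2\alpha|+|\nabla\alpha|^2\big),
\end{split}
\end{equation}
with norms and derivatives taken with respect to $\Omega$. For $\alpha=\ddb\phi$ the linear part is
\[
L_\Omega\phi=-\Delta_\Omega^2\phi-\langle\Ric(\Omega),\ddb\phi\rangle .
\]
For a constant $c>0$ we have $S(c\Omega)=c^{-1}S(\Omega)$ and $L_{c\Omega}=c^{-2}L_\Omega$.

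\subsection{A background metric}

The first ingredient is the metric of Burns \cite{LeBrun} and Simanca \cite{Simanca}. The properties we need are verified in Appendix \ref{appA}.

\begin{lemma}\label{BS}
There is a function $\psi\in C^\infty(0,\infty)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The function $\psi(x)-\log x$ is smooth up to $x=0$.
\item We have $\psi(x)=a\log x+\beta(1/x)$ for a constant $a$ and some $\beta\in C^\infty[0,\infty)$.
\item The form $\eta=\ddb\big(|Z|^2+\psi(|Z|^2)\big)$ extends to a scalar-flat K\"ahler metric on $Y$.
\end{enumerate}
\end{lemma}

We introduce the rescaled potentials
\[
\psi_s(x)=s^2\big(a\log x+\beta(s^2/x)\big),\qquad x>0,\ s\ge0 .
\]
They are jointly smooth in $(s,x)$, and $\psi_0=0$. For $s>0$, $\psi_s(x)$ differs from $s^2\psi(x/s^2)$ by a function of $s$ alone. Hence
\begin{equation}\label{logsing}
\psi_s(x)-s^2\log x\ \text{ is smooth on }\{s>0,\ x\ge0\}.
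\end{equation}
Moreover, for $r>0$,
\begin{equation}\label{scale}
r^{-2}\psi_{rs}(r^2x)=\psi_s(x)+as^2\log r^2 .
\end{equation}
The form $\eta_s=\ddb\big(|Z|^2+\psi_s(|Z|^2)\big)$ is a rescaled copy of $\eta=\eta_1$ when $s>0$, and $\eta_0$ is the Euclidean metric on $Y\setminus E_0$. All these metrics are scalar-flat.

The second ingredient is a substitute for the squared distance to $X$. It is constructed in Appendix \ref{appB} by truncating the Taylor series of that function.

\begin{lemma}\label{rho}
There is a smooth function $\rho$ on a neighborhood of $X$, positive off $X$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item In any adapted chart, near any point of $X$, we have $\rho=\sum h_{i\bar j}(z,w)z^i\bar z^j$, where $(h_{i\bar j})$ is a smooth positive definite Hermitian matrix.
\item Every point of $X$ is the center of an adapted chart in which
\begin{equation}\label{normal}
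\omega=\ddb\Big(|z|^2+|w|^2+2\re\sum_i\bar z^iQ^i(w)+O_4\Big),\qquad \rho=|z|^2+O_4,
\end{equation}
where the $Q^i$ are holomorphic homogeneous quadratic polynomials.
\end{enumerate}
\end{lemma}

We call a chart as in (b) \emph{normal}. Fix a smooth function $\gamma$ which equals $1$ near $X$ and has compact support in the intersection of $U$ with the domain of $\rho$. On $M\setminus X$ we define
\begin{equation}\label{background}
\omega_\epsilon=\omega+\ddb\big(\gamma\,\psi_\epsilon(\rho)\big),\qquad\epsilon\ge0 .
\end{equation}
In a standard affine chart of the blow-up we have $z=t\xi$, where $t\in\C$ and one entry of $\xi\in\C^k$ equals $1$. There $E=\{t=0\}$, and $\rho$ is $|t|^2$ times the smooth positive function $\sum h_{i\bar j}\xi^i\bar\xi^j$. By \eqref{logsing}, for $\epsilon>0$ the function $\psi_\epsilon(\rho)-\epsilon^2\log|t|^2$ is smooth. So $\omega_\epsilon$ extends smoothly to $Bl_XM$, and the Poincar\'e--Lelong formula gives
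\begin{equation}\label{class}
[\omega_\epsilon]=\sigma^*[\omega]-2\pi\epsilon^2[E].
\end{equation}

\subsection{Estimates on the background metric}

Fix an adapted chart centered at a point of $X$, so small that $\gamma=1$ and Lemma \ref{rho}(a) holds on it. Let $B\subset\C^{m-k}$ be a closed ball about $0$ such that $\{0\}\times B$ lies in the chart. For $r>0$, $s\ge0$ and $b\in B$, set
\[
\Lambda_{r,b}(Z,W)=(rZ,\,b+rW),\qquad \Omega_{r,s,b}=r^{-2}\Lambda_{r,b}^*\,\omega_{rs},
\]
where $(Z,W)\in Y\times\C^{m-k}$. We always assume that $(s,Z)$ belongs to
\[
D=\{(s,Z)\in[0,\infty)\times Y:\ s+|Z|>0\}.
\]
On each compact set of values of $(s,Z,W,b)$, the form $\Omega_{r,s,b}$ is defined for all small $r$.

\begin{lemma}\label{family}
The form $\Omega_{r,s,b}$ extends to $r=0$, smoothly in all the variables $(r,s,b,Z,W)$. Each $\Omega_{0,s,b}$ is a K\"ahler metric, and
\begin{equation}\label{vanish}
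S(\Omega_{r,s,b})=O(r^2)\qquad\text{as }r\to0,
\end{equation}
locally uniformly in $(Z,W)$, for each fixed $s$ and $b$. If the chart is normal, then $\Omega_{0,s,0}$ is the product metric $\eta_s+\omega_\euc$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{family}]
\textbf{Step 1.} Smoothness.

By \eqref{scale},
\[
\Omega_{r,s,b}=r^{-2}\Lambda_{r,b}^*\omega+\ddb\,\psi_s\Big(\sum h_{i\bar j}\big(r\pi(Z),b+rW\big)Z^i\bar Z^j\Big).
\]
The first term is the pullback under $\pi\times\mathrm{id}$ of a form whose coefficients are those of $\omega$, evaluated at $(r\pi(Z),b+rW)$. It is therefore smooth up to $r=0$. The second term is smooth up to $r=0$ where $Z\notin E_0$. Near a point with $Z\in E_0$ we have $s>0$. Writing $Z=t\xi$ and using \eqref{logsing}, we see that the potential is $s^2\log|t|^2$ plus a function smooth in all the variables. The term $s^2\log|t|^2$ is pluriharmonic off $E_0$, so it does not contribute.

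\medskip
\textbf{Step 2.} The chart is normal and $b=0$.

By \eqref{normal}, $r^{-2}\Lambda_{r,0}^*\rho=|Z|^2+O(r^2)$ and
\begin{equation}\label{first}
\Omega_{r,s,0}=\eta_s+\omega_\euc+r\alpha+O(r^2),\qquad
\alpha=\ddb\Big(2\re\sum_i\bar Z^iQ^i(W)\Big),
\end{equation}
in $C^\infty_{loc}$ on $\{Z\notin E_0\}$. By Step 1, the Taylor coefficients in $r$ are smooth across $E_0$ when $s>0$, so \eqref{first} holds there too.

Since $Q^i$ is holomorphic, $\alpha$ is a combination of the forms $dW^j\wedge d\bar Z^i$ and their conjugates. The product metric $\eta_s+\omega_\euc$ and its Ricci form have no such components. Thus, for this metric,
\[
S=0,\qquad \tr\alpha=0,\qquad\langle\Ric,\alpha\rangle=0 ,
\]
and \eqref{vanish} follows from \eqref{expand}.

\medskip
\textbf{Step 3.} The general case.

Fix $b$, and take a normal chart $(z',w')$ centered at the point $(0,b)$. Let $\Omega'_{r,s,0}$ be the family defined by that chart. With $z'=A(z,w)z$, we have $\Omega_{r,s,b}=\Theta_r^*\Omega'_{r,s,0}$, where
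\[
\Theta_r(Z,W)=\Big(A\big(r\pi(Z),b+rW\big)Z,\ \ r^{-1}w'\big(r\pi(Z),b+rW\big)\Big).
\]
Since $w'(0,b)=0$, the map $\Theta_r$ is smooth up to $r=0$. The limit $\Theta_0$ is the automorphism of $Y\times\C^{m-k}$ induced by the differential of the change of coordinates. Hence $\Omega_{0,s,b}=\Theta_0^*(\eta_s+\omega_\euc)$ is K\"ahler, and $S(\Omega_{r,s,b})=S(\Omega'_{r,s,0})\circ\Theta_r=O(r^2)$ by Step 2.
\end{proof}

We can now describe the error $\cE_\epsilon=S(\omega_\epsilon)-\sigma^*S(\omega)$.

\begin{proposition}\label{profile}
For all small $\epsilon>0$, the form $\omega_\epsilon$ is a K\"ahler metric on $Bl_XM$, and the following hold as $\epsilon\to0$.
\begin{enumerate}[label=(\alph*)]
\item $\cE_\epsilon\to0$ uniformly on the complement in $M$ of any neighborhood of $X$.
\item In a chart as above, there are $r_0,C>0$ and a smooth function $f$ on $Y\times B$ such that $|f(Z,b)|\le C/\max(1,|Z|)$ and
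\[
\sup_{|z|\le r_0,\ w\in B}\big|\cE_\epsilon(z,w)-f(z/\epsilon,w)\big|\longrightarrow0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{profile}]
By \eqref{background}, $\omega_\epsilon\to\omega$ in $C^\infty_{loc}(M\setminus X)$, and $\omega_\epsilon=\omega$ outside the compact set $\supp\gamma$. This proves (a), and also positivity outside any fixed neighborhood of $X$.

Now work in the chart. By Lemma \ref{family}, $S(\Omega_{r,s,b})(Z,0)$ is smooth near $\{r=0\}$, and both it and its $r$-derivative vanish at $r=0$. By Taylor's formula,
\[
e(r,s,Z,b)=r^{-2}S(\Omega_{r,s,b})(Z,0)-S(\omega)\big(r\pi(Z),b\big)
\]
is smooth on a neighborhood of $\{r=0\}$ in $[0,\infty)\times D\times B$. For $r>0$ it equals $\cE_{rs}(rZ,b)$. In particular $e=0$ when $s=0$.

Consider the compact set $K=\{(s,Z)\in D:\max(s,|Z|)=1\}$. There are $r_0,C>0$ such that, for $r\le r_0$, $(s,Z)\in K$ and $b\in B$, the form $\Omega_{r,s,b}$ is positive at $(Z,0)$ and
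\[
|e(r,s,Z,b)|\le Cs .
\]
Indeed, on $\{|Z|=1\}$ this bound is the mean value theorem in $s$, and on $\{s=1\}$ it says only that $e$ is bounded. Given $(z,w)$ with $|z|\le r_0$ and $w\in B$, and given $0<\epsilon\le r_0$, we take $r=\max(\epsilon,|z|)$, $s=\epsilon/r$ and $Z=z/r$. We find that $\omega_\epsilon$ is positive at $(z,w)$ and that
\begin{equation}\label{bound}
|\cE_\epsilon(z,w)|\le\frac{C\epsilon}{\max(\epsilon,|z|)} .
\end{equation}
Finitely many such regions cover a neighborhood of $E$, so $\omega_\epsilon$ is K\"ahler for small $\epsilon$.

Put $f(Z,b)=e(0,1,Z,b)$. Then $\cE_\epsilon(\epsilon Z,b)=e(\epsilon,1,Z,b)$ converges to $f(Z,b)$ uniformly on compact subsets of $Y\times B$, and the bound on $f$ follows from \eqref{bound}. For any $R\ge1$, the difference in (b) therefore tends to $0$ uniformly on $\{|z|\le R\epsilon\}$, and it is at most $2C/R$ on $\{R\epsilon\le|z|\le r_0\}$. Letting $R\to\infty$ gives (b).
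\end{proof}

\section{The range of the linearized operator}\label{sec3}

Let $C_0(Y)$ be the space of continuous real functions on $Y$ which tend to $0$ at infinity, with the supremum norm.

We use two standard facts. First, if a K\"ahler metric has constant scalar curvature, then $L=-\cD^*\cD$, where $\cD u=\bar\partial\nabla^{1,0}u$; see \cite[Section 4.1]{SzeBook}. Second, let $P$ be an elliptic operator with smooth coefficients on a Euclidean unit ball $B_1$. Distributional solutions of $Pv=0$ are smooth and satisfy the interior estimate
\begin{equation}\label{interior}
\|v\|_{C^2(B_{1/2})}\le C\|v\|_{L^1(B_1)},
\end{equation}
where $C$ depends only on the dimension, the order, the ellipticity constant, and bounds for finitely many derivatives of the coefficients.

\begin{proposition}\label{dense}
The subspace $\{L_\eta u: u\in C_c^\infty(Y)\}$ is dense in $C_0(Y)$.
\end{proposition}

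\begin{proof}[Proof of Proposition \ref{dense}]
By the Hahn--Banach and Riesz representation theorems, it suffices to prove that a finite signed Radon measure $\mu$ annihilating this subspace is zero. The operator $L_\eta=-\cD^*\cD$ is elliptic and formally self-adjoint. By elliptic regularity, $\mu=v\,\eta^k$ for a smooth real function $v$ with
\[
\cD^*\cD v=0,\qquad\int_Y|v|\,\eta^k<\infty .
\]
By Lemma \ref{BS}(b), $\eta-\omega_\euc$ and all its derivatives tend to $0$ as $|Z|\to\infty$. So \eqref{interior} holds with a uniform constant on the unit balls centered at points $Z$ with $|Z|$ large. It follows that $|v|$, $|\nabla v|$ and $|\nabla^2v|$ tend to $0$ at infinity and, by Fubini's theorem, are integrable.

Let $\kappa_R(Z)=\kappa(|Z|/R)$, where $\kappa\ge0$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. The first two derivatives of $\kappa_R$ are $O(R^{-1})$, so
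\[
0=\int_Y\langle\cD(\kappa_Rv),\cD v\rangle\,\eta^k=\int_Y\kappa_R|\cD v|^2\,\eta^k+O(R^{-1}).
\]
Hence $\cD v=0$, that is, $\nabla^{1,0}v$ is a holomorphic vector field. Its components on $\C^k\setminus\{0\}$ are holomorphic functions tending to $0$ at infinity. As $k\ge2$, they vanish by the theorems of Hartogs and Liouville. Thus $v$ is constant, and therefore $v=0$.
\end{proof}

\section{The correction in every codimension}\label{sec4}

We first correct the error near one point of $X$. In this section, norms and covariant derivatives on $Bl_XM$ are those of $\omega_\epsilon$. Constants are independent of $\epsilon$, and $o(1)$ denotes a quantity tending to $0$ uniformly as $\epsilon\to0$.

\begin{lemma}\label{local}
Let $\delta>0$. Every $p\in X$ has a neighborhood $V\subset U$ with the following property. For each nonnegative $\chi\in C_c^\infty(V)$ and all small $\epsilon>0$, there is $\phi_\epsilon\in C_c^\infty(\sigma^{-1}(V))$ such that
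\begin{equation}\label{lin}
|\chi\,\cE_\epsilon+L_{\omega_\epsilon}\phi_\epsilon|\le\delta\chi+o(1)\qquad\text{on }Bl_XM,
\end{equation}
and such that, on $\supp\phi_\epsilon$,
\begin{equation}\label{size}
|\nabla^j\phi_\epsilon|\le C\epsilon^{4-j}\quad(0\le j\le4),\qquad|\Ric(\omega_\epsilon)|\le C\epsilon^{-2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{local}]
Take a normal chart centered at $p$, and let $f$ and $r_0$ be given by Proposition \ref{profile}(b). Since $f(\cdot,0)\in C_0(Y)$, Proposition \ref{dense} provides $u\in C_c^\infty(Y)$ with
\[
\sup_Y|f(\cdot,0)+L_\eta u|<\delta .
\]
Regard $u$ as a function on $Y\times\C^{m-k}$ independent of $W$, and put
\[
\ell(Z,b)=(L_{\Omega_{0,1,b}}u)(Z,0).
\]
This function is smooth and supported in $\supp u\times B$. Since $\Omega_{0,1,0}=\eta+\omega_\euc$, we have $\ell(\cdot,0)=L_\eta u$. As $f$ is continuous and decays uniformly in $b$, we may choose $r_1\le r_0$, smaller than the radius of $B$, such that
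\begin{equation}\label{near}
|f(Z,b)+\ell(Z,b)|\le\delta\qquad\text{for all }Z\in Y,\ |b|\le r_1 .
\end{equation}
Let $V=\{|z|<r_1,\ |w|<r_1\}$, and define
\[
\phi_\epsilon(z,w)=\epsilon^4\,\chi\big(\pi(z),w\big)\,u(z/\epsilon).
\]

Every point of $\supp\phi_\epsilon$ has the form $\Lambda_{\epsilon,b}(Z,0)$, with $(Z,b)$ in the compact set $\supp u\times B$. Near $\supp u\times\{0\}$, uniformly in $b$ and with all derivatives,
\begin{align*}
\epsilon^{-2}\Lambda_{\epsilon,b}^*\omega_\epsilon&=\Omega_{\epsilon,1,b}=\Omega_{0,1,b}+O(\epsilon),\\
\epsilon^{-4}\Lambda_{\epsilon,b}^*\phi_\epsilon&=\chi\big(\epsilon\pi(Z),b+\epsilon W\big)u(Z)=\chi(0,b)\,u(Z)+O(\epsilon).
\end{align*}
Scaling back gives \eqref{size}. Since $L_{c\Omega}=c^{-2}L_\Omega$, it also gives
\[
(L_{\omega_\epsilon}\phi_\epsilon)(\epsilon Z,b)=\chi(0,b)\,\ell(Z,b)+O(\epsilon)=\chi\big(\epsilon\pi(Z),b\big)\,\ell(Z,b)+O(\epsilon)
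\]
for $Z\in\supp u$. For $Z\notin\supp u$, both $(L_{\omega_\epsilon}\phi_\epsilon)(\epsilon Z,b)$ and $\ell(Z,b)$ vanish. Combining this with Proposition \ref{profile}(b), we obtain on $\sigma^{-1}(V)$
\[
\chi\,\cE_\epsilon+L_{\omega_\epsilon}\phi_\epsilon=\chi\cdot(f+\ell)(z/\epsilon,w)+o(1).
\]
The left side is zero outside $\sigma^{-1}(V)$, so \eqref{lin} follows from \eqref{near}.
\end{proof}

It remains to add up the local corrections.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta=\widetilde\epsilon/2$, and cover $X$ by finitely many sets $V_i$ given by Lemma \ref{local}. Choose nonnegative $\chi_i\in C_c^\infty(V_i)$ with $\sum\chi_i\le1$ on $M$ and $\sum\chi_i=1$ near $X$. Let $\phi_{i,\epsilon}$ be the corresponding functions, and put
\[
\phi=\sum_i\phi_{i,\epsilon},\qquad\alpha=\ddb\phi,\qquad\widetilde\omega=\omega_\epsilon+\alpha .
\]
By Proposition \ref{profile}(a), $(1-\sum\chi_i)\cE_\epsilon=o(1)$. Summing \eqref{lin} over $i$, we get
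\[
|\cE_\epsilon+L_{\omega_\epsilon}\phi|\le\delta+o(1).
\]
By \eqref{size}, $|\nabla^j\alpha|\le C\epsilon^{2-j}$ for $j=0,1,2$, and $|\Ric(\omega_\epsilon)|\le C\epsilon^{-2}$ on $\supp\alpha$. Hence $\widetilde\omega$ is a smooth K\"ahler metric for small $\epsilon$, and the remainder in \eqref{expand} satisfies $|N|\le C\epsilon^2$. Therefore
\[
|S(\widetilde\omega)-\sigma^*S(\omega)|=|\cE_\epsilon+L_{\omega_\epsilon}\phi+N|\le\delta+o(1),
\]
which is at most $\widetilde\epsilon$ for all sufficiently small $\epsilon$.

By construction, $\widetilde\omega=\sigma^*\omega$ outside $\sigma^{-1}(U)$. By \eqref{class}, its class is $\sigma^*[\omega]-2\pi\epsilon^2[E]$. Replacing $\epsilon$ by $\epsilon/\sqrt{2\pi}$ gives the class in the statement.
\end{proof}

\section{Further remarks}\label{sec5}

Because the construction is local, the application to positive scalar curvature in \cite{Brown,MY,SW} extends to noncompact manifolds.

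\begin{corollary}\label{psc}
Let $(M,\omega)$ be a complete K\"ahler manifold with $S(\omega)>0$, and let $X$ be a compact complex submanifold of codimension at least $2$. Then $Bl_XM$ carries a complete K\"ahler metric of positive scalar curvature which agrees with $\omega$ outside any prescribed neighborhood of $X$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{psc}]
Apply Theorem \ref{main} with $U$ relatively compact and $\widetilde\epsilon<\inf_US(\omega)$. The metric is changed only over a compact set, so it remains complete.
\end{proof}

\begin{remark}
The Hahn--Banach theorem gives no bound on $u$ in terms of $\delta$. Our argument therefore does not say how $\epsilon_0$ depends on $\widetilde\epsilon$. The proof in \cite{MY}, although its main theorem is stated without a rate, bounds the error by a power of $\epsilon$.
\end{remark}

\appendix

\section{The Burns--Simanca potential}\label{appA}

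\begin{proof}[Proof of Lemma \ref{BS}]
This is the usual reduction to an ordinary differential equation; compare \cite{Simanca} and \cite[Section 8.1]{SzeBook}. Put
\[
P(\tau)=\tau^k-(k-1)\tau+k-2,\qquad\varphi(\tau)=\tau^{1-k}P(\tau).
\]
Then $\varphi(1)=0$, $\varphi'(1)=1$, and $\varphi>0$ on $(1,\infty)$. The function $1/\varphi(t)-1/(t-1)$ is smooth on $[1,\infty)$, and at infinity it is $t^{-2}$ times a smooth function of $1/t$. Define
\[
x=(\tau-1)\exp\Big(-\int_\tau^\infty\Big(\frac1{\varphi(t)}-\frac1{t-1}\Big)dt\Big).
\]
The exponential factor is a smooth positive function of $1/\tau\in[0,1]$, equal to $1$ at $1/\tau=0$, and $d\log x/d\tau=1/\varphi$. So $\tau\mapsto x$ is a diffeomorphism from $[1,\infty)$ onto $[0,\infty)$. Its inverse satisfies
\[
x\tau'(x)=\varphi(\tau),\qquad\tau(0)=1,\qquad\tau'>0\ \text{ on }[0,\infty).
\]
Near infinity, the inverse function theorem applied to $1/\tau\mapsto1/x$ shows that $\tau/x$ is a smooth function of $1/x$, equal to $1$ at $1/x=0$. Hence $\tau-x$ is a smooth function of $1/x\in[0,\infty)$. Define $\psi$ by $x\psi'=\tau-x$. Integrating near $x=0$ gives (a), and integrating near infinity gives (b).

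Set $x=|Z|^2$. The eigenvalues of $\eta$ relative to the Euclidean metric are $\tau/x$, with multiplicity $k-1$, and $\tau'$. So $\eta>0$ off $E_0$. Near $E_0$ the potential is $\log x+\tau'(0)x$ plus a constant and a smooth multiple of $x^2$. Thus $\eta$ extends smoothly, and along $E_0$ it is the sum of the Fubini--Study form and a form positive in the normal direction. So $\eta$ is a K\"ahler metric on $Y$.

Finally, the logarithm of the determinant of $\eta$ is $G=\log P(\tau)-k\log x$, and
\[
xG'=\tau^{1-k}P'(\tau)-k=-(k-1)\tau^{1-k}.
\]
Therefore
\[
-S(\eta)=\Delta_\eta G=(k-1)\frac{xG'}{\tau}+\frac{(xG')'}{\tau'}=\tau^{1-k}\frac{d}{d\tau}\big(\tau^{k-1}xG'\big)=0 .\qedhere
\]
\end{proof}

\section{Normal charts and the function $\rho$}\label{appB}

\begin{proof}[Proof of Lemma \ref{rho}]
Let $d$ be the distance to $X$. We normalize lengths so that the metric $\ddb|\zeta|^2$ gives the usual Euclidean length. By the tubular neighborhood theorem, $d^2$ is smooth near $X$.

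\medskip
\textbf{Step 1.} Property (b) holds with $d^2$ in place of $\rho$.

At $q\in X$ choose K\"ahler normal coordinates $(\zeta,w)$, so that $\omega=\ddb(|\zeta|^2+|w|^2+O_4)$. After a unitary change, $X$ is a holomorphic graph $\zeta=F(w)$ with $F(0)=0$ and $dF(0)=0$. Let $z=\zeta-F(w)$, and let $Q$ be the quadratic part of $F$. Substituting $\zeta=z+F(w)$ gives the formula for $\omega$ in \eqref{normal}.

Consider a point with $|(\zeta,w)|=r$ small. Its shortest paths to $X$, both for $\omega$ and for the Euclidean metric in $(\zeta,w)$, stay in a ball of radius $O(r)$. On this ball the two metrics agree up to a factor $1+O(r^2)$, and $F$ has Lipschitz constant $\lambda=O(r)$. The Euclidean distance from the point to the graph lies between $|z|/\sqrt{1+\lambda^2}$ and $|z|$. Hence $d^2=|z|^2(1+O(r^2))$. As $d^2$ is smooth, this gives $d^2=|z|^2+O_4$.

\medskip
\textbf{Step 2.} Truncation.

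Let $(z',w')$ be any adapted chart. Let $T$ be the Taylor polynomial of $d^2$ of degree $3$ in $(z',\bar z')$ at $z'=0$. Its coefficients are smooth functions of $w'$, and $T=d^2+O(d^4)$.

Fix $q\in X$ in this chart, and write the coordinates $z$ of Step 1 at $q$ as $z=A(z',w')z'$. Then $d^2-|Az'|^2$ vanishes to order at least $4$ at $q$. So every monomial of $T(\cdot,w'(q))$ is divisible by some product $z'^i\bar z'^j$, and the quadratic part is the positive definite form $|A(q)z'|^2$. Since $q$ is arbitrary and $T$ is real, we have $T=\sum h_{i\bar j}z'^i\bar z'^j$ for a smooth Hermitian matrix $(h_{i\bar j})$ which is positive definite near $X$.

Having this form near a point of $X$ does not depend on the adapted chart, and it is preserved by convex combinations with smooth coefficients. We obtain $\rho$ by patching finitely many such functions $T$ with a partition of unity near $X$. It satisfies (a), and so it is positive off $X$ on a small neighborhood. Since $\rho=d^2+O(d^4)$, Step 1 gives (b).
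\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} C. Arezzo and F. Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. \textbf{196} (2006), 179--228.

\bibitem{Brown} G. M. Brown, \emph{The sign of scalar curvature on K\"ahler blowups}, arXiv:2405.12189.

\bibitem{Hitchin} N. Hitchin, \emph{On the curvature of rational surfaces}, Differential geometry, Proc. Sympos. Pure Math., vol. 27, Part 2, Amer. Math. Soc., 1975, 65--80.

\bibitem{KS} A. Kovalev and M. Singer, \emph{Gluing theorems for complete anti-self-dual spaces}, Geom. Funct. Anal. \textbf{11} (2001), 1229--1281.

\bibitem{LeBrun} C. LeBrun, \emph{Counter-examples to the generalized positive action conjecture}, Comm. Math. Phys. \textbf{118} (1988), 591--596.

\bibitem{MS} R. B. Melrose and M. Singer, \emph{Smooth gluing theorems for K\"ahler metrics}, Amer. Math. Soc. meeting abstract 1088-58-79.

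\bibitem{MY} Z. Miao and B. Yang, \emph{Scalar curvature of blow-ups of compact K\"ahler manifolds along complex submanifolds}, arXiv:2608.22410.

\bibitem{SS} R. Seyyedali and G. Sz\'ekelyhidi, \emph{Extremal metrics on blowups along submanifolds}, J. Differential Geom. \textbf{114} (2020), 171--192.

\bibitem{SW} Z. Sha and J. Wang, \emph{Scalar curvature on K\"ahler blow-ups and systolic inequalities}, arXiv:2608.27433.

\bibitem{Simanca} S. R. Simanca, \emph{K\"ahler metrics of constant scalar curvature on bundles over $\mathbb{CP}_{n-1}$}, Math. Ann. \textbf{291} (1991), 239--246.

\bibitem{SzeBook} G. Sz\'ekelyhidi, \emph{An introduction to extremal K\"ahler metrics}, Graduate Studies in Mathematics, vol. 152, Amer. Math. Soc., 2014.

\bibitem{Sze2} G. Sz\'ekelyhidi, \emph{Blowing up extremal K\"ahler manifolds II}, Invent. Math. \textbf{200} (2015), 925--977.

\end{thebibliography}

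\end{document}
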